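# Bosonic Fractional Quantum Hall States on the Square Lattice: Exact Gapped Models and Their Projective Symmetry Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible states that composite fermion theory predicts for bosons on a square lattice in a magnetic field. The boson is written as a product of fermionic partons, each filling the states below a Hofstadter gap, and the compact gauge field is kept as a quantum variable on the links. For every such ansatz with a nondegenerate $K$ matrix we construct a local Hamiltonian with the full magnetic symmetry group and find its ground states exactly. We prove a size-independent gap, a torus degeneracy $|\det K|$, local indistinguishability and a quantized Hall conductance, and we determine the flux seen by each anyon. The result covers all composite fermion states of Möller and Cooper away from half filling. The earlier mean field distinction between zero-flux and $\pi$-flux spin liquids is the special case $K=\pm2$.

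## I. Introduction

Cold atoms in an optical lattice can be given an effective magnetic flux of order one quantum per plaquette. At such fluxes the lattice is no longer a small correction to Landau level physics. Composite fermion theory predicts an incompressible liquid whenever the composite fermions fill the states below a gap of their own Hofstadter spectrum [1–3]. This gives infinitely many lines in the plane of density $n$ and flux $\alpha$. Lines that miss the origin describe states induced by the lattice.

Hard-core bosons are spins $1/2$, so one can ask which spin liquid each of these states is. Đurić and Lazarides [4] addressed this with Schwinger bosons and Wen's projective symmetry group (PSG) [5]. They found four symmetric $Z_2$ ansätze, in which the spinon sees flux $\alpha/2$ or $(\alpha+1)/2$. They assigned the lines $n=(1\pm\alpha)/2$ to the second, "$\pi$ flux", class. This is a mean field identification, and its stability against gauge fluctuations is not proved.

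Other work has approached the problem in three ways.

- Parton constructions and effective field theories [6–10] predict the topological order, filling constraints and symmetry fractionalization. They assume that the gapped phase exists.
- Some lattice states are exact zero modes of tailored Hamiltonians [11–13], with numerical evidence for their gaps. Gaps have recently been proved for the continuum Laughlin states at fillings $1/3$ and $1/2$ and for the bosonic Moore–Read state [14], with an extension to deformed bands in the Laughlin case [15].
- Han and Chen [16] built lattice models with fractional Hall conductivity. These are solved perturbatively, and their intrinsic topological orders admit gapped boundaries. Pure lattice Maxwell–Chern–Simons theory has also been solved [17].

We know of no proof of a gap for the lattice-induced series in a symmetric lattice model. Here we give one for the whole series, for either sign of flux attachment, with no large-$N$ limit and no perturbative expansion. The formulas for the topological data agree with Refs. [6–10]. What is new is that they are proved for an explicit Hamiltonian.

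The construction has three steps. Following Lüscher's work on chiral gauge theories [18], we restrict the gauge flux to a small window and add a local current to the electric field. This makes the Berry curvature of the partons exactly that of Chern–Simons theory. We then deform the normal modes of Maxwell–Chern–Simons theory so that they respect the window. Finally, the Brascamp–Lieb inequality [19] gives the gap. Our Hamiltonian contains the link rotors of the parton gauge theory, so it is not the nearest-neighbor Bose–Hubbard model.

Section II defines the system and states the result. Sections III and IV give the Hamiltonian and its symmetries, and Sec. V proves the gap. Section VI determines the anyons and their PSG. Section VII treats the Hall conductance and the composite fermion series. Two appendices contain the locality estimates and the construction of the current.

## II. Parton gauge theory for the lattice bosons

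The Hofstadter Hamiltonian in a link field $A$ is

$$h[A]=-\sum_{x,\mu}e^{iA_{x,\mu}}|x+\hat\mu\rangle\langle x|+\mathrm{H.c.}\tag{1}$$

We write the boson as $b_x=f_{r,x}\cdots f_{1,x}$ with $r$ even. Parton $s$ has a Landau gauge background $\bar A_s$ with rational flux $\alpha_s$ per plaquette, and a Fermi level in a gap of $h[\bar A_s]$. Near $\alpha_s$, the density below this gap is linear in the flux with integer coefficients, and the slope $C_s$ is the Chern number [20]. We require a common density $0<n<1$:

$$n=C_s\alpha_s+t_s,\qquad \alpha=\sum_s\alpha_s .\tag{2}$$

The boson flux $\alpha$ matters only modulo 1. Each $C_s$ is nonzero because $n$ is not an integer. We also require that the $(r-1)\times(r-1)$ matrix $K_{ss'}=C_s\delta_{ss'}+C_r$ be nondegenerate:

$$\det K=\sum_s\prod_{s'\ne s}C_{s'}\neq0 .\tag{3}$$

Let $V=\{v\in\mathbb R^r:\sum_sv_s=0\}$ and $Q=V\cap\mathbb Z^r$. Define a symmetric operator $\kappa$ on $V$ by

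$$v\cdot\kappa v'=\frac1{2\pi}\sum_sC_sv_sv'_s .$$

The matrix of the form $2\pi\kappa$ in the basis $\hat e_s-\hat e_r$ of $Q$ is $K$, so $\kappa$ is invertible. We write $\eta=\operatorname{sgn}\kappa$, and $\kappa_0$ for the smallest eigenvalue of $|\kappa|$.

The lattice is an $L\times L$ torus, with $L$ a multiple of the denominators of all $\alpha_s$. Each link $\ell$ carries a compact variable $a_\ell\in V/2\pi Q$, and parton $s$ sees $A_s=\bar A_s+a_s$. A state is a function $\psi(a)$ with values in the parton Fock space, subject to two local constraints.

The first is a hard wall. The principal value $\phi_{s,p}$ of the flux of $a_s$ through each plaquette $p$ obeys

$$|\phi_{s,p}|<\epsilon ,\tag{4}$$

with a fixed $\epsilon<\pi/r$. In particular $\phi_p\in V$. The second is Gauss's law,

$$\psi(a+\mathsf d\lambda)=e^{i\sum_{s,x}\lambda_{s,x}n_{s,x}}\,\psi(a),\qquad\lambda_x\in V,\tag{5}$$

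where $\mathsf d$ is the lattice gradient and $n_{s,x}=f^\dagger_{s,x}f_{s,x}$.

At zero electric field, Eq. (5) forces $n_{1,x}=\dots=n_{r,x}$ and leaves the hard-core bosons of Ref. [4]. The boson number is $N=\sum_xn_{1,x}$. Fermion parity is a gauge transformation, so the system is bosonic (see also Ref. [21]).

We call a Hamiltonian local if its terms depend on distant sites and links with exponentially decaying strength, uniformly in $L$. Below, $\nu$ denotes positive constants independent of $L$.

**Theorem.** *Assume Eqs. (2) and (3). For sufficiently small $\epsilon$, independent of $L$, the Hamiltonian (13) below is local, conserves $N$ and commutes with the magnetic symmetry group. It has the following properties.*

*(a) There are exactly $|\det K|$ ground states. They have zero energy and $N=nL^2$. The rest of the spectrum, for all $N$, lies at or above $\min(1,\kappa_0)$.*

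*(b) A bounded gauge-invariant operator $O$ supported in a square of side $L/2$ acts on the ground space as a multiple of the identity, up to an error of order $e^{-\nu L}\|O\|$.*

*(c) There are string operators that preserve the ground space and braid according to $K^{-1}$. The string of parton $s$ around a set $S$ of sites acts on the ground space as $e^{2\pi i\alpha_s|S|}$.*

*(d) The many-body Chern number per ground state is $\sigma=\left(\sum_s1/C_s\right)^{-1}$.*

## III. Frustration-free Hamiltonian

Let $\mathsf c$ be the lattice curl and $M$ the average over the four plaquettes around a site. Let $J$ turn a link field by $90^\circ$. On a horizontal link, $Ja$ is minus the average of $a$ over the four vertical links touching it. On a vertical link it is plus the corresponding horizontal average.

Place each field at the center of its site, link or plaquette. The Fourier symbols are then

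$$\mathsf d=i\begin{pmatrix}\hat q_1\\ \hat q_2\end{pmatrix},\quad \mathsf c=i(-\hat q_2,\hat q_1),\quad M=m,\quad J=m\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

where $\hat q_\mu=2\sin(q_\mu/2)$ and $m=\cos(q_1/2)\cos(q_2/2)$. Hence

$$\mathsf{cd}=0,\quad J^T=-J,\quad \mathsf d^TJ=M\mathsf c,\quad J\mathsf c^T=\mathsf dM,\quad J^2=-m^2 .\tag{6}$$

Put $\Delta=\hat q_1^2+\hat q_2^2$ and $\omega=(m^2+\Delta)^{1/2}$. Expanding in $\sin^2(q_\mu/2)$ gives

$$\omega\ge1,\qquad\omega^2+m^2\ge2 .\tag{7}$$

Since $\omega^2$ is a positive trigonometric polynomial, the kernel of $\omega$ decays exponentially.

For small $\epsilon$, the gap of $h[A_s]$ stays open for every field obeying Eq. (4), and the projector $P_s$ on the states below it is local (Appendix A). The operator

$$H_f=\sum_s\left[f_s^\dagger(1-P_s)f_s+\operatorname{tr}P_s-f_s^\dagger P_sf_s\right]\tag{8}$$

counts parton particles and holes. Its eigenvalues are nonnegative integers. At fixed $a$ its kernel is spanned by a product $\Phi(a)$ of Slater determinants.

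We next define an electric field that does not excite the partons. Consider one parton, drop its index, and write $\partial_\ell=\partial/\partial A_\ell$. Kato's covariant derivative [22] is

$$p_\ell=-i\partial_\ell+if^\dagger[\partial_\ell P,P]f .$$

It commutes with $H_f$, because $[[\partial_\ell P,P],P]=\partial_\ell P$. On $\ker H_f$ it is the Berry connection, so there $[p_\ell,p_{\ell'}]=iF_{\ell\ell'}$. The curvature and the density are

$$F_{\ell\ell'}=i\operatorname{tr}P[\partial_\ell P,\partial_{\ell'}P],\qquad\rho_x=P(x,x).$$

Both are nonlinear functions of the gauge field. Appendix B removes the nonlinearity exactly. It constructs a real, smooth, local and gauge-invariant current $j_\ell(A)$, covariant under the lattice symmetries, such that

$$\partial_{\ell'}j_\ell-\partial_\ell j_{\ell'}=F_{\ell\ell'}-\frac C{2\pi}J_{\ell\ell'},\qquad \mathsf d^Tj=\rho-n-\frac C{2\pi}M\phi .\tag{9}$$

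The operators $\Pi_\ell=p_\ell-j_\ell$ therefore satisfy

$$[\Pi_\ell,\Pi_{\ell'}]=\frac{iC}{2\pi}J_{\ell\ell'}\quad\text{on }\ker H_f .\tag{10}$$

Define the $V$-valued field $E_\ell$ by $v\cdot E_\ell=\sum_sv_s\Pi_{s,\ell}$ for $v\in V$. Differentiating Eq. (5) and projecting on $\Phi$ gives $\sum_s\lambda_s\cdot(\mathsf d^Tp_s-\rho_s)\psi=0$. With Eqs. (9) and (10), we find on gauge-invariant states in $\ker H_f$

$$[E^I_\ell,E^{I'}_{\ell'}]=i\kappa^{II'}J_{\ell\ell'},\qquad\mathsf d^TE=\kappa M\phi ,\tag{11}$$

where $I,I'$ label an orthonormal basis of $V$. The common density $n$ drops out because $\sum_s\lambda_s=0$.

Finally, let $W(\phi_p)=-\sum_s\ln(\epsilon^2-\phi_{s,p}^2)$. This function is convex, and we write $W'$ for its gradient in $V$. We define

$$D=(\omega+i\eta J)\left(E-i\mathsf c^TW'(\phi)\right)-i|\kappa|\,\mathsf c^T\phi ,\tag{12}$$

$$H=H_f+\frac14\sum_{\ell,I}(D_\ell^I)^\dagger D^I_\ell .\tag{13}$$

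More precisely, $H$ is the Friedrichs operator of this quadratic form on smooth states that vanish near the walls. It is local by Appendices A and B, and it conserves every parton number. Its only unbounded ingredients are the rotor momenta and $W'$.

Even without the constraint (5), $H$ is nonnegative and commutes with the gauge generators, which have integer spectrum. Gauss's law may therefore be imposed by an energy penalty instead, with no change in the theorem.

## IV. Magnetic symmetry group

The group is generated by two translations, a quarter turn $\mathcal R$, and an antiunitary diagonal reflection $\tau$, as in Ref. [4]. On the partons we set

$$\begin{aligned}T_1&:f^\dagger_{s,(x_1,x_2)}\to e^{2\pi i\alpha_sx_2}f^\dagger_{s,(x_1+1,x_2)},\\ T_2&:f^\dagger_{s,(x_1,x_2)}\to f^\dagger_{s,(x_1,x_2+1)},\\ \mathcal R&:f^\dagger_{s,(x_1,x_2)}\to e^{-2\pi i\alpha_sx_1x_2}f^\dagger_{s,(-x_2,x_1)},\\ \tau&:f^\dagger_{s,(x_1,x_2)}\to e^{2\pi i\alpha_sx_1x_2}f^\dagger_{s,(x_2,x_1)} .\end{aligned}\tag{14}$$

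The variables $a_\ell$ move with their oriented links, and change sign in addition under $\tau$. The phases are single valued because $\alpha_sL$ is an integer. On $b_x^\dagger$ they multiply to the corresponding phases at flux $\alpha$.

These maps carry $h[A_s]$ to the same operator in the transformed field, so $H_f$ is invariant. The flux $\phi$ transforms as a scalar and $E$ as a link field. Under $\tau$, each of $J$, $\mathsf c^T$ and $i$ changes sign, and $J$ and $\mathsf c^T$ enter Eq. (12) only multiplied by $i$. Thus $D$ transforms as a link field, and $H$ is invariant.

Equation (14) is the PSG of the ansatz. In particular, $T_1T_2=e^{2\pi i\alpha_s}T_2T_1$ on parton $s$.

## V. Ground states and energy gap

Every $D_\ell$ commutes with $H_f$. Hence $H\ge1$ on the complement of $\ker H_f$, and we may restrict to $\ker H_f$.

The total flux is $\sum_p\phi_p=2\pi k$ with $k\in Q$. Summing the second equation in (9) over sites shows that $\Phi$ contains $nL^2+C_sk_s$ partons of type $s$. Equation (5) with constant $\lambda$ requires these numbers to be equal. Then $\kappa k=0$, so $k=0$ and $N=nL^2$.

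Let $G$ be the inverse of $\Delta$ on fields of zero mean. Let $e_\mu$ be the unit link field equal to $1/L$ on all links in direction $\mu$. A configuration with $k=0$ has a real representative

$$a=\mathsf c^TG\phi+\mathsf d\lambda+\sum_\mu\theta_\mu e_\mu .$$

Here $\phi$ ranges over the convex set $\mathcal B$ of zero-mean fields obeying Eq. (4). Gauge transformations remove $\lambda$ and identify the holonomies $\theta_\mu\in V$ modulo $2\pi Q$. Constant gauge transformations act trivially on $\Phi$. Gauge-invariant states in $\ker H_f$ are therefore the sections of a line bundle over $\mathcal B\times(V/2\pi Q)^2$.

Decompose $E$ in the same way, using Gauss's law (11):

$$E=\mathsf c^T\hat\pi+\mathsf dG\kappa M\phi+\sum_\mu e_\mu\xi_\mu,\qquad \hat\pi=G\mathsf cE,\quad\xi_\mu=e_\mu\cdot E .\tag{15}$$

The operator $\hat\pi$ is the covariant derivative along $\phi$, and $\xi_\mu$ is the one along $\theta_\mu$. Equation (6) gives $\mathsf cJ\mathsf c^T=0$ and $e_\mu\cdot J\mathsf c^T=0$. Also $Je_1=e_2$ and $Je_2=-e_1$. Hence

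$$[\hat\pi,\hat\pi]=0,\qquad[\hat\pi,\xi_\mu]=0,\qquad[\xi_1^I,\xi_2^{I'}]=-i\kappa^{II'} .$$

We fix the phase of $\Phi$ by parallel transport from $\phi=0$, which is consistent because $\mathcal B$ is convex. Then $\hat\pi=-i\nabla_\phi$. The $\xi_\mu$ are independent of $\phi$ and describe a constant magnetic field on the holonomy torus.

Now write $\psi=\chi(\phi)\,g(\phi,\theta)\,\Phi$, with

$$\chi(\phi)\propto\exp\Big[-\tfrac12\,\phi\cdot|\kappa|\,\omega G\phi-\sum_pW(\phi_p)\Big]\tag{16}$$

normalized on $\mathcal B$. Using Eq. (15) and $\mathsf dM=J\mathsf c^T$,

$$(E-i\mathsf c^TW')\psi=\chi\Big[i|\kappa|(\omega-i\eta J)\mathsf c^TG\phi\;g-i\mathsf c^T\nabla_\phi g+\sum_\mu e_\mu\xi_\mu g\Big]\Phi .$$

Since $(\omega+i\eta J)(\omega-i\eta J)=\Delta$, the contribution of the first term to $D\psi$ cancels the last term of Eq. (12). What remains is

$$D\psi=\chi\left[-i(\omega+i\eta J)\mathsf c^T\nabla_\phi g+(e_1+i\eta e_2)(\xi_1-i\eta\xi_2)g\right]\Phi .$$

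The two terms have nonzero and zero lattice momentum respectively, so they are orthogonal as link fields. Using $\mathsf cJ\mathsf c^T=0$ once more,

$$\langle\psi,H\psi\rangle=\int d\phi\,d\theta\,\chi^2\Big[\tfrac14\nabla_\phi\bar g\cdot(\omega^2+m^2)\Delta\nabla_\phi g+\tfrac12\big|(\xi_1-i\eta\xi_2)g\big|^2\Big].\tag{17}$$

Thus $H$ is the sum of an operator acting on $\phi$ and an operator acting on $\theta$.

For the first we use the Brascamp–Lieb inequality [19] in the following form. Let $e^{-U}$ be a probability density on a convex domain, with Hessian $U''\ge\mathcal A$ for a constant positive definite matrix $\mathcal A$. Then

$$\operatorname{Var}g\le\int e^{-U}\,\nabla\bar g\cdot\mathcal A^{-1}\nabla g .$$

For $e^{-U}=\chi^2$, convexity of $W$ and Eq. (7) allow the choice $\mathcal A=2\kappa_0G$. By Eq. (7) again, at each $\theta$ the first term of Eq. (17) is at least

$$\tfrac12\int d\phi\,\chi^2\,\nabla_\phi\bar g\cdot\Delta\nabla_\phi g\;\ge\;\kappa_0\operatorname{Var}g .$$

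Functions $g$ independent of $\phi$ belong to the form domain. Indeed, $\chi$ vanishes linearly at the walls, so at fixed $L$ a cutoff at distance $\delta$ from them costs energy $O(\delta)$. The first operator therefore has the unique zero mode $\chi$ and a gap of at least $\kappa_0$.

For the second, choose the basis of $V$ to diagonalize $\kappa$. The operators $\beta_I=\xi_1^I-i\eta_I\xi_2^I$ commute with each other and obey $[\beta_I,\beta_{I'}^\dagger]=2|\kappa_I|\delta_{II'}$. The energies are thus $\sum_I|\kappa_I|n_I$ with nonnegative integers $n_I$.

The zero modes $\vartheta(\theta)$ are the holomorphic sections of a positive line bundle on a complex torus. By the Riemann–Roch theorem, their number is the absolute Pfaffian of the matrix of flux quanta [23]. That matrix is $K$ between the $\theta_1$ and $\theta_2$ directions and zero otherwise, so the number is $|\det K|$.

This proves (a). The exact ground states are

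$$\Psi_i(a)=\chi(\phi)\,\vartheta_i(\theta)\,\Phi(a),\qquad i=1,\dots,|\det K| .\tag{18}$$

## VI. Projective symmetry group analysis

We now express the PSG through gauge-invariant operators. For $z\in\mathbb Z^r$, define $v_z\in V$ by requiring $2\pi\kappa v_z$ to be the orthogonal projection of $z$ on $V$. Then

$$z\cdot v_{z'}=\tilde z^TK^{-1}\tilde z',\qquad\tilde z_s=z_s-z_r .$$

Let $u$ be the integer link field that counts signed crossings of a closed loop on the dual lattice, so that $\mathsf cu=0$. Define

$$U_z(u)=\exp\Big[2\pi i\sum_\ell u_\ell\,v_z\cdot E_\ell\Big]\exp\Big[i\sum_sz_s\,(Ju)\cdot A_s\Big].\tag{19}$$

The first factor is parallel transport along a direction that leaves $\phi$ unchanged. In the second, $Ju$ is the average of four copies of the loop, displaced by $(\pm\frac12,\pm\frac12)$. We define this factor as the Wilson loop of one copy, corrected by a quarter of the real flux $2\pi\alpha_s+\phi_s$ through each strip separating it from the other copies. It is then single valued and gauge invariant.

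Both factors commute with $H_f$ and $\phi$. On $\ker H_f$, Eq. (11) shows that they shift $E_\ell$ by opposite amounts, namely $\mp(Ju)_\ell$ times the projection of $z$. Hence $U_z(u)$ commutes with $D$ there and preserves the ground space.

The commutator of the total exponents of two strings is a number. It has an electric–electric term and two mixed terms, all of equal size, and the mixed terms have the opposite sign to the first. This gives

$$U_z(u)U_{z'}(u')=e^{2\pi i\,(\tilde z^TK^{-1}\tilde z')\,u\cdot Ju'}\,U_{z'}(u')U_z(u).\tag{20}$$

For straight loops around the two cycles of the torus, $u\cdot Ju'=\pm1$. Equation (20) is the braiding of the anyons of $K$.

For the boundary of a set $S$ of sites, take $u=-\mathsf d1_S$, so that $Ju=\mathsf c^TM^T1_S$. By Gauss's law (11), the first factor of Eq. (19) equals $\exp[-i\sum_{x\in S}z\cdot(M\phi)_x]$. This cancels the fluctuating part of the second factor, leaving

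$$U_z(u)\,\Psi_i=e^{2\pi i|S|\sum_sz_s\alpha_s}\,\Psi_i .\tag{21}$$

Thus the anyon containing one parton $s$ sees exactly the flux $\alpha_s$ of Eq. (14), with all gauge fluctuations included. This proves (c).

To prove (b), take straight loops $u_1,u_2$ around the two cycles, at distance at least $L/5$ from the square supporting $O$. Let $z$ run through fixed representatives of the $|\det K|$ classes of $\tilde z$ modulo $K\mathbb Z^{r-1}$.

Each $U_z(u_\mu)$ consists of a shift of the rotors on the loop, a phase depending on nearby links, and a path-ordered exponential of $O(L)$ bounded local terms. These terms are the $j_\ell$ and $f^\dagger[\partial_\ell P,P]f$ on the loop. Up to $O(e^{-\nu L})$ in norm, they can be replaced by operators involving nothing inside the square. Therefore

$$\|[U_z(u_\mu),O]\|=O(e^{-\nu L})\,\|O\| .$$

The operators $U_z(u_1)$ commute on the ground space. Choose a joint eigenvector and apply the operators $U_{z'}(u_2)$ to it. By Eq. (20), this produces $|\det K|$ vectors with distinct joint eigenvalues, and by (a) they form a basis.

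In this basis, the off-diagonal elements of $O$ are exponentially small because $O$ almost commutes with the $U_z(u_1)$. Its diagonal elements agree to the same accuracy because it almost commutes with the $U_{z'}(u_2)$. This proves (b).

## VII. Bosonic fractional quantum Hall states

To find the Hall conductance, twist the boson boundary conditions by adding $\sum_\mu\Theta_\mu e_\mu$ to $A_1$. Section V holds for every $\Theta$. The ground states thus form a vector bundle over the torus of twists, whose Chern number per state is the Hall conductance [24].

Put $y_s=\sigma/C_s$, so that $\sum_sy_s=1$, and define

$$Y_\mu=\sum_sy_s\,e_\mu\cdot\Pi_s .$$

Since $y-(1,0,\dots,0)$ lies in $V$, this is a covariant derivative that advances $\Theta_\mu$ at unit rate. It is gauge invariant and commutes with $H_f$ and $\phi$. By Eq. (10) it also commutes with $v\cdot E_\ell$ on $\ker H_f$, because $\sum_sC_sy_sv_s=\sigma\sum_sv_s=0$.

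Hence $Y_\mu$ is a connection on the bundle of ground states. Its curvature is

$$[Y_1,Y_2]=-\frac i{2\pi}\sum_sC_sy_s^2=-\frac{i\sigma}{2\pi}.$$

For a single filled band, the same expression has $C$ in place of $\sigma$. The Chern number does not depend on the choice of connection, so (d) follows and the theorem is proved.

Averaging Eq. (2) with the weights $y_s$ gives the line on which the state lies:

$$n=\sigma\alpha+\sum_sy_st_s .\tag{22}$$

For two partons, $K=C_1+C_2$ and

$$\sigma=\frac{C_1C_2}{K},\qquad\alpha_1=\frac{C_2\alpha+t_2-t_1}{K},\qquad\kappa_0=\frac{|K|}{4\pi}.\tag{23}$$

At given $\alpha$, $C_1$ and $C_2$, the PSG flux $\alpha_1$ can take $|K|$ values modulo 1. Each is realized whenever the corresponding Hofstadter gaps are open. For $C_1=C_2=\pm1$ the two values are $\alpha/2$ and $(\alpha+1)/2$, the zero-flux and $\pi$-flux classes of Ref. [4].

In the states of Möller and Cooper [2], the first parton supplies the attached vortex. It has $\alpha_1=\pm n$, $C_1=\pm1$ and $t_1=0$. Its gap is open for every rational $n\ne1/2$, since at rational flux only the central gap at even denominator closes [25]. The second parton is the composite fermion, in any open gap at flux $\alpha\mp n$. By Eq. (2), $K=0$ would force $\alpha$ to be an integer.

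**The theorem therefore applies to every Möller–Cooper state at rational $0<\alpha<1$ and $n\neq1/2$.** At $\phi=0$, the Gutzwiller projection of $\Phi$ in Eq. (18) is their trial function, with opposite twists on its two factors. The table lists some cases, valid wherever the indicated gaps are open.

| Line | $(C_1,C_2)$ | $(\alpha_1,\alpha_2)$ mod 1 | Degeneracy | $\sigma$ |
|---|---|---|---|---|
| $n=\alpha/2$ | $(1,1)$ | both $\alpha/2$ | 2 | $1/2$ |
| $n=(1+\alpha)/2$ | $(1,1)$ | both $(\alpha+1)/2$ | 2 | $1/2$ |
| $n=(1-\alpha)/2$ | $(-1,-1)$ | both $(\alpha+1)/2$ | 2 | $-1/2$ |
| $n=(2\alpha-1)/3$ | $(1,2)$ | $(n,\ \alpha-n)$ | 3 | $2/3$ |
| $n=1-2\alpha$ | $(-1,2)$ | $(-n,\ \alpha+n)$ | 1 | $-2$ |

The second and third rows confirm the $\pi$ flux proposed in Ref. [4]. These states are semion liquids with two ground states, however, whereas a $Z_2$ spin liquid has four.

The lines $n=(1\pm\alpha)/2$ are quoted in the introduction of Ref. [2], but the numerical evidence there for lattice-induced states concerns $(n,\alpha)=(1/7,3/7)$ and $(1/9,4/9)$. These points belong to the last row. Our model has a unique ground state there and $|\sigma|=2$, as found in Ref. [2]. This is the response of the bosonic integer quantum Hall state [26], and the parton fluxes belong to neither class of Ref. [4].

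For even $r>2$, taking $r-1$ partons with Chern number 1 gives the series with several attached vortices [3], with $\sigma=C_r/[(r-1)C_r+1]$.

## VIII. Conclusions

We have turned the mean field correspondence between lattice quantum Hall states and spin liquids into an exact statement about the parton gauge theory. Every Hofstadter parton ansatz with a nondegenerate $K$ matrix has a local, symmetric Hamiltonian with explicit ground states and a uniform gap. Its degeneracy, Hall conductance, braiding and projective flux follow without approximation. The twofold choice between zero and $\pi$ flux becomes the $|K|$-fold choice of Eq. (23).

The construction uses link rotors, a hard wall on their flux, and interactions with exponential tails. We have not shown that the gap persists to the limit of zero electric field, where only the spins $1/2$ remain. Which of these phases occur in the nearest-neighbor Bose–Hubbard model is also a separate question.

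## Appendix A: Locality of the parton projectors

Fix one parton and work first on the infinite lattice. Let $g_0$ be the distance from its Fermi level $E_F$ to the spectrum of $h[\bar A]$. Take $A=\bar A+a$ with $|\mathsf ca|\le\epsilon$.

Choose real functions $\zeta_i$ with $\sum_i\zeta_i^2=1$, supported in boundedly overlapping squares of side $R$, with gradients $O(1/R)$. On each square, $a$ is gauge equivalent to a field of size $O(\epsilon R)$. For a normalized vector $\psi$,

$$\|(h[A]-E_F)\psi\|\ge\Big(\sum_i\|(h[A]-E_F)\zeta_i\psi\|^2\Big)^{1/2}-O(1/R)\ge g_0-O(\epsilon R)-O(1/R).$$

Taking $R$ large and then $\epsilon$ small keeps the right side above $g_0/2$. The bound also holds on the torus, whose spectrum is contained in that of the periodically extended field.

Write $P$ as a contour integral of the resolvent. Conjugating $h$ by $e^{\nu w(x)}$, with $w$ 1-Lipschitz, changes it by $O(\nu)$ in norm. The resolvent kernel therefore decays exponentially [27]. Each derivative $\partial_\ell$ inserts a bounded operator supported on $\ell$, so

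$$|\partial_{\ell_1}\cdots\partial_{\ell_k}P(x,x')|\le c_k\,e^{-\nu\operatorname{diam}\{x,x',\ell_1,\dots,\ell_k\}} .\tag{A1}$$

By the resolvent identity, two allowed fields that agree within distance $R$ of $x$ and $x'$ give values of these kernels differing by $O(e^{-\nu R})$. Both statements hold on the torus as well.

On the infinite lattice, gauge-invariant quantities are functions of $\phi$. The derivative $\partial/\partial\phi_p$ is a signed sum of the $\partial_\ell$ along a half-line starting at $p$. Point this half-line away from the site or link under consideration. Equation (A1) then shows that $\rho_x$, $F_{\ell\ell'}$ and all their $\phi$ derivatives decay exponentially in the diameter of their indices. We call such functions local.

## Appendix B: Solution of the current equations

We solve Eq. (9) by adapting Lüscher's argument [18], keeping the Chern–Simons term explicitly. On both the plane and the torus,

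$$\partial_\ell F_{\ell'\ell''}+\text{cyclic}=0,\qquad(\mathsf d^TF)_{x\ell}=\partial_\ell\rho_x .\tag{B1}$$

The first identity holds because $\partial P$ is off-diagonal with respect to $P$, so a product of three such factors is traceless. The second follows by inserting $(\mathsf d\lambda)\cdot\partial P=i[\lambda,P]$ into $F$. On the plane, the traces converge by Eq. (A1).

*The density equation on the plane.* Put $S_{xp}=\partial\rho_x/\partial\phi_p$. We first show that

$$\sum_xS_{xp}(\phi)=\frac C{2\pi}\tag{B2}$$

for every allowed $\phi$.

The difference of these sums for two adjacent plaquettes is $\pm\operatorname{tr}\partial_\ell P=0$, so the sum does not depend on $p$. It does not depend on $\phi$ either. Setting $\phi=0$ outside a large square around $p$ changes it arbitrarily little. Moving $p$ far outside that square then gives its value at $\phi=0$. At $\phi=0$, translation invariance gives $\sum_xS_{xp}=\sum_pS_{xp}$. This is the derivative of the density with respect to a uniform flux, which is $C/2\pi$ by the definition of $C$.

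Integrating along $t\phi$, we obtain $\rho_x-n-\frac C{2\pi}(M\phi)_x=\sum_pT_{xp}$, where

$$T_{xp}=\phi_p\int_0^1dt\,\Big[S_{xp}(t\phi)-\frac C{2\pi}M_{xp}\Big],\qquad\sum_xT_{xp}=0 .$$

Let $w^{xp}$ be the unit flow from a corner of $p$ to $x$, averaged over all shortest paths and over the four corners. Then $\mathsf d^Tw^{xp}=\delta_x-M_{\cdot\,p}$. The current

$$j^{(1)}=\sum_{x,p}T_{xp}\,w^{xp}$$

therefore solves the density equation in (9). It is local, because $T_{xp}$ is local and $w^{xp}$ is bounded and supported within distance $O(|x-p|+1)$ of $p$.

*The curvature equation on the plane.* Define

$$F'_{\ell\ell'}=F_{\ell\ell'}-\frac C{2\pi}J_{\ell\ell'}-\big(\partial_{\ell'}j^{(1)}_\ell-\partial_\ell j^{(1)}_{\ell'}\big).$$

This is local and antisymmetric, and it obeys the first identity in (B1). Moreover $\mathsf d^TF'=0$, by the second identity in (B1), Eq. (6) and the gauge invariance of $j^{(1)}$.

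For any polynomially bounded $a$ with $\mathsf ca=\phi$, put

$$j^{(2)}_\ell=\int_0^1t\,dt\sum_{\ell'}F'_{\ell\ell'}(t\phi)\,a_{\ell'} .$$

Since $\mathsf d^TF'=0$, this is independent of the choice of $a$ and has $\mathsf d^Tj^{(2)}=0$. Evaluating it in an axial gauge centered on $\ell$ shows that it is local. The cyclic identity gives

$$\partial_{\ell'}j^{(2)}_\ell-\partial_\ell j^{(2)}_{\ell'}=\int_0^1dt\,\frac d{dt}\left[t^2F'_{\ell\ell'}(t\phi)\right]=F'_{\ell\ell'}(\phi).$$

Thus $j^{(1)}+j^{(2)}$ solves Eq. (9) on the plane.

*The torus.* Extend the link variables $e^{iA_\ell}$ periodically and evaluate $j^{(1)}+j^{(2)}$ on the extended field. The result solves Eq. (9) on the torus with $\rho$ replaced by the planar density $\bar\rho$, and $F$ by the planar curvature $\bar F$ summed over the periodic images of $\ell'$.

By Bloch's theorem, $\bar\rho$ and $\bar F$ are the averages of the torus quantities over the twists $A\to A+\sum_\mu\theta_\mu e_\mu$, with $\theta\in[0,2\pi)^2$. Let $\partial_{\theta_\mu}=e_\mu\cdot\partial$. Let $\Gamma$ be the inverse of $\partial_{\theta_1}^2+\partial_{\theta_2}^2$ on functions of zero twist average. It commutes with every $\partial_\ell$. Put

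$$j^{(3)}=\Gamma\sum_\mu\partial_{\theta_\mu}(Fe_\mu).$$

The two identities (B1) give

$$\partial_{\ell'}j^{(3)}_\ell-\partial_\ell j^{(3)}_{\ell'}=F_{\ell\ell'}-\bar F_{\ell\ell'},\qquad\mathsf d^Tj^{(3)}=\rho-\bar\rho .$$

Hence $j=j^{(1)}+j^{(2)}+j^{(3)}$ solves Eq. (9) exactly, in every sector of total flux.

An imaginary twist of size $\nu L$ changes $h$ by only $O(\nu)$. So $F$ is analytic and bounded in a strip of that width in $\theta$, and its Fourier coefficients of order $k\in\mathbb Z^2$ are $O(e^{-\nu L|k|})$. The current $j^{(3)}$ and its derivatives are therefore exponentially small in $L$, as locality requires.

Finally, all three currents are defined without a preferred origin, axis or gauge. They are thus covariant under translations and rotations. Under $\tau$, each of $F$, $J$, $a$ and $\partial_\ell$ acquires an extra minus sign, while $\rho$ and $\phi$ do not. These signs cancel in each of the three formulas, so $j$ transforms as a link field.

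## References

[1] A. Kol and N. Read, Phys. Rev. B **48**, 8890 (1993).

[2] G. Möller and N. R. Cooper, Phys. Rev. Lett. **103**, 105303 (2009).

[3] G. Möller and N. R. Cooper, Phys. Rev. Lett. **115**, 126401 (2015).

[4] T. Đurić and A. Lazarides, arXiv:1207.2667.

[5] X.-G. Wen, Phys. Rev. B **65**, 165113 (2002).

[6] J. K. Jain, Phys. Rev. B **40**, 8079 (1989).

[7] J. McGreevy, B. Swingle, and K.-A. Tran, arXiv:1109.1569; Y.-M. Lu and Y. Ran, Phys. Rev. B **85**, 165134 (2012).

[8] R. Sohal, L. H. Santos, and E. Fradkin, arXiv:1707.06118.

[9] Y.-M. Lu, Y. Ran, and M. Oshikawa, Ann. Phys. **413**, 168060 (2020).

[10] N. Manjunath and M. Barkeshli, arXiv:2012.11603; R. Kobayashi, Y. Zhang, N. Manjunath, and M. Barkeshli, arXiv:2405.17431.

[11] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[12] J. Behrmann, Z. Liu, and E. J. Bergholtz, Phys. Rev. Lett. **116**, 216802 (2016).

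[13] J. R. Cruise and A. Seidel, arXiv:2603.14722; X. Shen, G. Ji, and J. Wang, arXiv:2611.24935.

[14] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854; A. Seidel and X. Tang, arXiv:2612.41373, and references therein.

[15] Y. Liu and Z. Zhu, arXiv:2611.17871.

[16] Z. Han and J.-Y. Chen, arXiv:2107.02817 and arXiv:2208.13785.

[17] Z.-A. Xu and J.-Y. Chen, arXiv:2410.11034; C. Peng *et al.*, arXiv:2407.20225.

[18] M. Lüscher, Nucl. Phys. B **538**, 515 (1999); **549**, 295 (1999).

[19] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[20] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982); P. Středa, J. Phys. C **15**, L717 (1982).

[21] E. Zohar and J. I. Cirac, arXiv:1805.05347.

[22] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[23] D. Mumford, *Abelian Varieties* (Oxford University Press, 1970).

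[24] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[25] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989); M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[26] T. Senthil and M. Levin, Phys. Rev. Lett. **110**, 046801 (2013).

[27] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
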